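\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nab}{\langle\nabla\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\p}{\partial}
\newcommand{\cl}{\mathcal L}
\newcommand{\half}{\frac12}

\begin{document}

\title[A short proof for quadratic Schr\"odinger equations]
{Well-posedness and smoothing for quadratic Schr\"odinger equations in
$\R^{1+1}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55}
\keywords{Quadratic Schr\"odinger equation, normal form, nonlinear smoothing}

\begin{abstract}
Oh and Stefanov proved that $u_t+iu_{xx}=\nab^\be[u^2]$, $0\le\be<1/2$, is
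locally well-posed in $H^{-\al}(\R)$ for $1/2<\al<1-\be$, that the solution
differs from the free evolution by an element of $H^{-1/2}$, and that the flow
is Lipschitz in the $H^{-1/2}$ distance. We give a short proof of their theorem
in its whole range. We keep their normal form, and obtain each nonlinear
estimate by comparing its multiplier pointwise with the weights of one
elementary lemma. No dyadic decomposition, Strichartz estimate or interpolation
is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the Cauchy problem
\begin{equation}\label{nls}
\left\{
\begin{array}{l}
u_t+iu_{xx}=\nab^\be[u^2],\qquad (t,x)\in\R_+\times\R,\\
u(0)=u_0\in H^{-\al}(\R),
\end{array}\right.
\end{equation}
where $\nab$ is the multiplier with symbol $\jb\xi=(1+\xi^2)^{1/2}$.

For $\be=0$, well-posedness in $L^2$ is due to Tsutsumi \cite{Tsu}. Kenig,
Ponce and Vega \cite{KPV} reached $H^s$, $s>-3/4$, through a bilinear estimate
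in $X^{s,b}$ spaces which is false for $s\le-3/4$ \cite{KPV,NTT}. Bejenaru and
Tao \cite{BT} obtained the optimal range $s\ge-1$ by redesigning the spaces;
see also Kishimoto \cite{Kis}. Oh and Stefanov \cite{OS} were able to return to
the ordinary $X^{s,b}$ spaces after subtracting an explicit quadratic term, a
normal form in the sense of Shatah \cite{Sha}. This allowed them to treat all
$\be<1/2$ and to gain regularity up to $H^{-1/2}$. For the related nonlinearity
$u|\nabla|^\be u$, Kondo and Okamoto \cite{KO} have recently found norm
inflation in every Sobolev space once $\be>1/2$.

The argument of \cite{OS} is the only proof of their theorem known to us. It
rests on Tao's dyadic block estimates \cite{Tao}, on ten further bilinear $L^2$
bounds, and on a trilinear estimate that is checked through a long list of
frequency configurations. Our purpose is to do without this apparatus.

We fix, for the whole paper,
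\begin{equation}\label{par}
0\le\be<\half<\al<1-\be,\qquad \ve=\frac{1-\al-\be}{10},\qquad \ga=\half-\ve .
\end{equation}
Note that $0<\ve<1/20$. Let $\Pi_R$ be the projection to spatial frequencies
$|\xi|\le R$. A function $u\in C([0,T],H^{-\al})$ is a \emph{solution} of
\eqref{nls} if $u(0)=u_0$ and
\[
\nab^\be[(\Pi_Ru)^2]\longrightarrow u_t+iu_{xx}
\quad\text{in }\mathcal D'((0,T)\times\R)\text{ as }R\to\infty.
\]
Choose $\eta\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and a multiplier $P$
whose symbol is smooth, vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$.
With $S(t)=e^{-it\p_x^2}$, put
\begin{equation}\label{h}
\ell=\eta(t)S(t)Pu_0,\qquad h=\frac1{2i}\nab^\be\big[(\p_x^{-1}\ell)^2\big].
\end{equation}

\begin{theorem}[Oh--Stefanov]\label{main}
Assume \eqref{par}. For each $r>0$ there is $T=T(r)\in(0,1]$ such that the
following holds whenever $\|u_0\|_{H^{-\al}}<r$.
\begin{enumerate}
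\item[(i)] Problem \eqref{nls} has a solution $u\in C([0,T],H^{-\al})$. On
$[0,T]$ it can be written as
\[
u=S(t)u_0+h+w,
\]
where $h\in L^\infty_tH^{\half-\al}_x\cap X^{1-\al-\de,\de}$ and
$w\in X^{-\half,\half+\de}$ for all $0<\de\le\ve$. Moreover,
$u-S(t)u_0\in C([0,T],H^{-\half})$.

\item[(ii)] If $v$ is the solution with data $v_0$, $\|v_0\|_{H^{-\al}}<r$,
then
\begin{equation}\label{lip}
\|u-v-S(t)(u_0-v_0)\|_{L^\infty_TH^{-\half}_x}\le C_r\|u_0-v_0\|_{H^{-\al}}.
\end{equation}
Hence $\|u-v\|_{L^\infty_TH^s_x}\le (1+C_r)\|u_0-v_0\|_{H^s}$ for
$-\al\le s\le-\half$.

\item[(iii)] On any interval $[0,T']\subset[0,T]$, $u$ is the only solution
for which $u-S(t)u_0-h$ is the restriction of an element of $X^{-\half,\ga}$.
Every solution in $C([0,T'],H^1)$ has this property, and
$u\in C([0,T],H^\infty)$ if $u_0\in H^\infty$. Thus $u_0\mapsto u$ is the only
continuous extension of the flow on smooth data.
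\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item Parts (i) and (ii) contain the decomposition and the Lipschitz property
of \cite[Theorem 1]{OS}, where $\de<\ve$ and $s=-\half$.
\item A general element of $C([0,T],H^{-\al})$ cannot be squared, so uniqueness
has to refer to a class. In \cite{OS} it comes from a contraction for $w$ in
$X^{-\half,\half+\de}$. The class in (iii) contains that one. We make no claim
about weak solutions outside it.
\end{itemize}

Three observations shorten the proof. First, if the low frequencies of the data
are placed in the remainder, its equation has only three kinds of terms.
Second, the basic bilinear bound can be proved directly, in a form symmetric in
the three waves and with the modulation exponent $\ga<1/2$. The dual function
is then treated like any other factor, and the estimates become pointwise
inequalities between weights. Third, the case analysis in the trilinear
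estimate can be replaced by the fact that $\pm1\pm1\pm1\ne0$.

The normal form and the decomposition in (i) belong to Oh and Stefanov. So does
the idea of treating the product of $h$ with a free wave as a trilinear
expression whose factors may be regrouped. Lemma~\ref{basic} is a variant of
the bilinear estimates of Ozawa and Tsutsumi \cite{OT}, Bekiranov, Ogawa and
Ponce \cite{BOP} and Gr\"unrock \cite[Lemma 2.4]{Gr}, and we prove it by the
Cauchy--Schwarz method of \cite{KPV}. Gr\"unrock \cite[Lemma 3.3]{Gr} also
reduces a cubic estimate to bilinear ones by a pointwise inequality. Related
criteria, which split four frequencies into two pairs, appear in the work of
Correia, Oliveira and Silva \cite{COS} and of Correia and Deiga
\cite[Lemma 2.6]{CD}. Of the literature we use only the standard linear
estimates in Proposition~\ref{linear}.

Section~\ref{prelim} contains the notation and the basic lemma. In
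Section~\ref{setup} we write the equation for the remainder. The normal form is
estimated in Section~\ref{nf}, the right-hand side in Section~\ref{rhs}, and
the proof is completed in Section~\ref{end}.

\section{Notation and preliminary estimates}\label{prelim}

\subsection{$X^{s,b}$ spaces}
We write $\cl=\p_t+i\p_x^2$ and
\[
\widetilde u(\tau,\xi)=\iint u\,e^{-i(t\tau+x\xi)}\,dt\,dx,\qquad
\|u\|_{X^{s,b}}=\|\jb\xi^s\jb{\tau-\xi^2}^b\,\widetilde u\|_{L^2(\R^2)}.
\]
Implicit constants may depend on the exponents and on $\eta$ and $P$. The first
two assertions below are immediate from the definition; the third is
\cite[Lemma 2.1]{GTV}.

\begin{proposition}\label{linear}
For all $s,b$ one has $\|\eta(t)S(t)f\|_{X^{s,b}}\lesssim\|f\|_{H^s}$. If
$b>\half$, then $X^{s,b}$ embeds in $C_b(\R,H^s)$. If
$-\half<b'\le0\le b\le b'+1$ and $0<T\le1$, then
\begin{equation}\label{duh}
\Big\|\eta(t/T)\int_0^tS(t-t')F(t')\,dt'\Big\|_{X^{s,b}}
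\lesssim T^{1-b+b'}\|F\|_{X^{s,b'}}.
\end{equation}
\end{proposition}

\subsection{Admissible weights}
For $\ze_j=(\tau_j,\xi_j)\in\R^2$ put
\[
\si_j=\tau_j-\xi_j^2,\qquad L_j=\jb{\si_j},\qquad N_j=\jb{\xi_j}.
\]
In bilinear expressions $\ze_0=\ze_1+\ze_2$, so that
\begin{equation}\label{res}
\si_1+\si_2-\si_0=2\xi_1\xi_2.
\end{equation}
Let $N=\max_jN_j$, $N_{\min}=\min_jN_j$ and $L_{\min}=\min_jL_j$. Whenever
$\{j,k,l\}=\{0,1,2\}$, put $D_j=\jb{\xi_k-\xi_l}$. Thus
$D_0=\jb{\xi_1-\xi_2}$, $D_1=N_1$ and $D_2=N_2$. We have
\begin{equation}\label{peetre}
N\lesssim N_0D_j\quad(j=0,1,2),\qquad\qquad N^2\lesssim N_1N_2D_0 .
\end{equation}
The first bound holds because each frequency is a linear combination of $\xi_0$
and $\xi_k-\xi_l$. For the second, if $N_1\le N_2$, use
$N\lesssim N_2\lesssim N_1D_0$.

Call a weight $m(\ze_1,\ze_2)\ge0$ \emph{admissible} if
\[
\iint m\,f_0(\ze_0)f_1(\ze_1)f_2(\ze_2)\,d\ze_1d\ze_2
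\lesssim\|f_0\|_{L^2}\|f_1\|_{L^2}\|f_2\|_{L^2}
\]
for all $f_j\ge0$. By duality, the bound
$\|uv\|_{X^{s_0,b_0}}\lesssim\|u\|_{X^{s_1,b_1}}\|v\|_{X^{s_2,b_2}}$ holds if
\emph{its weight}
\[
N_0^{s_0}N_1^{-s_1}N_2^{-s_2}L_0^{b_0}L_1^{-b_1}L_2^{-b_2}
\]
is admissible. It then holds even with $|\widetilde u|*|\widetilde v|$ in place
of $\widetilde{uv}$. Products of rough functions will always be defined by such
absolutely convergent convolutions.

We need two elementary inequalities. If $a,g_j\ge0$ are functions on $\R$,
$x_0=x_1+x_2$ and $i\in\{0,1,2\}$, then
\begin{equation}\label{cs}
\iint a(x_i)g_0(x_0)g_1(x_1)g_2(x_2)\,dx_1dx_2
\le\|a\|_{L^2}\prod_{j=0}^2\|g_j\|_{L^2}.
\end{equation}
To see this, apply Cauchy--Schwarz with $x_i$ fixed, and then in $x_i$. Next,
\begin{equation}\label{calc}
\int\frac{dx}{\jb x^p\jb{x-A}^q}\lesssim\jb A^{1-p-q}
\qquad\text{if }0<p,q<1<p+q.
\end{equation}
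This is clear for $|A|\le1$. For $|A|>1$, replace the brackets by absolute
values and rescale.

\begin{lemma}\label{basic}
The following weights are admissible:
\[
m_*=(N_{\min}L_{\min})^{-\half-\ve},\qquad
m_j=\frac{D_j^{1/2}}{N^{5\ve}(L_kL_l)^\ga}\quad(\{j,k,l\}=\{0,1,2\}).
\]
\end{lemma}

\begin{proof}
We have $m_*\le\sum_{i,j}(L_iN_j)^{-\half-\ve}$. For each term, apply
\eqref{cs} first in the variables $\tau$ and then in the variables $\xi$.

Consider $m_j$. If $j\ne0$ and $|\xi_k-\xi_l|\le1$, then $|\xi_j|\le1$ and
$m_j\lesssim L_{\min}^{-2\ga}\lesssim m_*$, so we discard this region. By
Cauchy--Schwarz with $\ze_j$ fixed, it suffices to bound $\int m_j^2\,d\ze_k$,
taken over the remaining region, uniformly in $\ze_j$.

Put $y=2\xi_1\xi_2$, so that $\jb y\lesssim N^2$. By \eqref{res},
$|\si_l|=|\si_k-A|$ with $|A|=|\si_j\pm y|$, the sign depending only on $j$.
Integrating in $\tau_k$ by \eqref{calc}, with $p=q=2\ga$, gives
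\[
\int m_j^2\,d\ze_k\lesssim
\int\frac{D_j\,d\xi_k}{\jb y^{5\ve}\jb{\si_j\pm y}^{1-4\ve}}.
\]
If $j=0$, the condition $|\xi_k-\xi_l|\le1$ confines $\xi_k$ to an interval of
length one, which contributes $O(1)$. Where $|\xi_k-\xi_l|>1$, the map
$\xi_k\mapsto y$ is at most two-to-one, and
$|dy/d\xi_k|=2|\xi_k-\xi_l|\ge D_j$. This part is therefore at most
$2\int\jb y^{-5\ve}\jb{\si_j\pm y}^{4\ve-1}dy$, which is bounded by
\eqref{calc}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The normal form and the remainder}\label{setup}
For functions with no spatial frequencies in $(-1,1)$, let
\[
B(f,g)=\frac1{2i}\nab^\be\big[\p_x^{-1}f\cdot\p_x^{-1}g\big].
\]
This condition on the arguments is understood whenever $B$ appears. The symbol
of $B$ is $O(N_0^\be N_1^{-1}N_2^{-1})$, and $h=B(\ell,\ell)$. From the
identity $\cl(\phi^2)=2\phi\,\cl\phi+2i\phi_x^2$ we get
\begin{equation}\label{null}
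\cl B(\Pi_R\ell,\Pi_R\ell)=\nab^\be[(\Pi_R\ell)^2]\qquad\text{for }|t|<1.
\end{equation}
So $h$ accounts for the term $\ell^2$ in the nonlinearity. We look for a
solution of the form $u=\ell+h+z$. As will be justified in Section~\ref{end},
the equation for $z$ is
\begin{equation}\label{z}
\left\{
\begin{array}{l}
\cl z=F(z):=\nab^\be\big[z(2\ell+z)+h^2+2h(\ell+z)\big],\\[2pt]
z(0)=z_0:=(1-P)u_0-h(0).
\end{array}\right.
\end{equation}
We shall solve it in $X$ and measure $F(z)$ in $Y$, where
\[
X=X^{-\half,\ga}\subset X^{-\al,\ga},\qquad Y=X^{-\half,-\ga}.
\]

\subsection{Bounds for the normal form}\label{nf}

\begin{lemma}\label{B}
For $0\le\de\le\ve$,
\begin{align}
\|B(f,g)\|_{H^{\half-\al}}&\lesssim\|f\|_{H^{-\al}}\|g\|_{H^{-\al}},
\label{B1}\\
\|B(v_1,v_2)\|_{X^{1-\al-\de,\de}}
&\lesssim\|v_1\|_{X^{-\al,1}}\|v_2\|_{X^{-\al,1}}.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
Since $\al+\be-\frac32<-\half$, the bound \eqref{B1} follows by duality from
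\eqref{cs} and
\[
N_0^{\half-\al+\be}(N_1N_2)^{\al-1}\lesssim N_{\min}^{\al+\be-\frac32}.
\]
This inequality is clear if $N_{\min}=N_0$. If, say, $N_{\min}=N_1$, then
$N_0\sim N_2$, and the left side is comparable to
$N_2^{\be-\half}N_1^{\al-1}\le N_1^{\al+\be-\frac32}$.

For \eqref{B2}, put $s=1-\al-\de$, so that $\be+9\ve\le s<\half$. By
\eqref{res}, $L_0\lesssim L_1L_2N_1N_2$. Using also \eqref{peetre}, we bound
the weight of \eqref{B2} by
\[
\frac{N_0^{s+\be}L_0^\de}{(N_1N_2)^{1-\al}L_1L_2}
\lesssim\frac{N^{2s-9\ve}}{(N_1N_2)^s(L_1L_2)^\ga}
\lesssim\frac{D_0^s}{N^{9\ve}(L_1L_2)^\ga}\le m_0.\qedhere
\]
\end{proof}

\subsection{Bilinear and trilinear estimates for the right-hand side}
\label{rhs}
There is one lemma for each of the three terms of $F(z)$. The first handles
$z(2\ell+z)$.

\begin{lemma}\label{zv}
$\|\nab^\be[zv]\|_Y\lesssim\|z\|_X\|v\|_{X^{-\al,\ga}}$.
\end{lemma}

\begin{proof}
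The weight is $m=K(L_0L_1L_2)^{-\ga}$, where
$K=N_1^{1/2}N_2^\al N_0^{\be-\half}$. If $\min(|\xi_1|,|\xi_2|)\le1$, then
$N_0\sim D_0\sim N$. Hence
$K\lesssim N^{\al+\be-\half}\sim D_0^{1/2}N^{-10\ve}$, and $m\lesssim m_0$.

Otherwise, let $L_j$ be the largest of $L_0,L_1,L_2$. Then
$N_1N_2\lesssim L_j$ by \eqref{res}. Together with \eqref{peetre}, this gives
\[
N_1^{1/2}N_2^\al\lesssim L_j^\ga N^{\al-\half+2\ve},\qquad
N_0^{\be-\half}\lesssim D_j^{1/2}N^{\be-\half}.
\]
So $K\lesssim L_j^\ga D_j^{1/2}N^{-8\ve}$, and $m\lesssim m_j$.
\end{proof}

For $h^2$, the regularity given by \eqref{B2} is enough.

\begin{lemma}\label{hh}
$\|\nab^\be[h_1h_2]\|_Y\lesssim
\|h_1\|_{X^{1-\al-\ve,\ve}}\|h_2\|_{X^{1-\al-\ve,\ve}}$.
\end{lemma}

\begin{proof}
The weight is $N_0^{\be-\half}(N_1N_2)^{-\be-9\ve}L_0^{-\ga}(L_1L_2)^{-\ve}$.
All exponents are negative. Those of the $N_j$ add up to $-\half-\be-18\ve$,
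and those of the $L_j$ to $-\half-\ve$. So the weight is at most $m_*$.
\end{proof}

For the term $h(\ell+z)$ we use the product structure of $h$.

\begin{lemma}\label{tri}
$\displaystyle\|\nab^\be[B(v_1,v_2)v_3]\|_Y
\lesssim\prod_{j=1}^3\|v_j\|_{X^{-\al,\ga}}$.
\end{lemma}

\begin{proof}
In this proof $\ze_0=\ze_1+\ze_2+\ze_3$. Observe that
\[
\jb{\xi_1+\xi_2}^\be(N_1N_2)^{\al-1}\lesssim(N_1N_2)^{-10\ve}.
\]
By duality, it is therefore enough to bound
\[
I=\iiint\frac{N_3^\al N_0^{\be-\half}}{(N_1N_2)^{10\ve}}
\prod_{j=0}^3\frac{f_j(\ze_j)}{L_j^\ga}\;d\ze_1d\ze_2d\ze_3
\]
for $f_j\ge0$ with $\|f_j\|_{L^2}=1$. The weight is symmetric in the indices
$1$ and $2$, so we may restrict the integral to the region where
\[
\big||\xi_1|-|\xi_3|\big|\le\big||\xi_2|-|\xi_3|\big|=:d.
\]
There $\xi_0$ lies within $2d$ of one of the numbers
$(\pm1\pm1\pm1)|\xi_3|$. A sum of three signs is odd, so
$|\xi_0|\ge|\xi_3|-2d$, and thus $N_3\lesssim N_0\jb d$. It follows that
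\[
N_3^\al N_0^{\be-\half}\lesssim N_3^{\half-10\ve}\jb d^{1/2}
\le N_3^{-10\ve}\jb{\xi_2-\xi_3}^{1/2}\jb{\xi_2+\xi_3}^{1/2}.
\]
The last step holds because the numbers $|\xi_2\pm\xi_3|$ are $d$ and
$|\xi_2|+|\xi_3|$, in some order. With $M=N_1N_2N_3$, the whole weight in $I$
is now bounded by a constant times
\[
\frac{\jb{\xi_2-\xi_3}^{1/2}}{M^{5\ve}(L_2L_3)^\ga}\cdot
\frac{\jb{\xi_2+\xi_3}^{1/2}}{M^{5\ve}(L_0L_1)^\ga}
\lesssim m_0(\ze_2,\ze_3)\,m_2(\ze_1,\ze_2+\ze_3),
\]
since every frequency involved is $O(M)$. By Lemma~\ref{basic} for $m_0$, the
function
\[
g(\ze)=\int m_0(\ze_2,\ze-\ze_2)f_2(\ze_2)f_3(\ze-\ze_2)\,d\ze_2
\]
satisfies $\|g\|_{L^2}\lesssim1$. By the same lemma for $m_2$,
\[
I\lesssim\iint m_2(\ze_1,\ze)f_0(\ze_1+\ze)f_1(\ze_1)g(\ze)\,d\ze_1d\ze
\lesssim1.\qedhere
\]
\end{proof}

\subsection{End of the proof}\label{end}
We may assume $r\ge1$. By Proposition~\ref{linear} and Lemma~\ref{B}, $h$ has
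the regularity stated in (i), it is continuous in $t$ with values in
$H^{\half-\al}\subset H^{-\half}$, and
\[
\|\ell\|_{X^{-\al,1}}\lesssim r,\qquad
\|h\|_{X^{1-\al-\ve,\ve}}+\|z_0\|_{H^{-\half}}\lesssim r^2.
\]

\subsubsection{Equivalence of \eqref{nls} and \eqref{z}}
Let $z\in X$ and $u=\ell+h+z$, and expand $\nab^\be[(\Pi_Ru)^2]$. By
\eqref{null} and \eqref{B1}, the term $\nab^\be[(\Pi_R\ell)^2]$ tends to
$\cl h$ as a distribution on $|t|<1$. The other terms tend to $F(z)$ in $Y$ by
dominated convergence, because Lemmas~\ref{zv}--\ref{tri} were proved for the
moduli of the Fourier transforms. Hence, if $z\in X$ is continuous from
$[0,T]$ to $H^{-\al}$ and $T\le1$, then $u$ solves \eqref{nls} on $[0,T]$ if
and only if $z$ solves \eqref{z} there. The same limit shows that, on an open
time interval, each of our products depends only on the values of its factors
on that interval.

\subsubsection{Existence and the decomposition}
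Define
\[
\Phi(u_0,z)=\eta(t)S(t)z_0+\eta(t/T)\int_0^tS(t-t')F(z)(t')\,dt'.
\]
The first term has norm at most $C_0r^2$ in $X$. On the ball
$\|z\|_X\le2C_0r^2$, Lemmas~\ref{zv}--\ref{tri} give
\[
\|F(z)\|_Y\lesssim r^4,\qquad\|F(z)-F(z')\|_Y\lesssim r^2\|z-z'\|_X.
\]
Apply \eqref{duh} with $b=\ga$ and $b'=-\ga$, which gains a factor $T^{2\ve}$.
If $T^{2\ve}r^2$ is a small enough constant, $\Phi(u_0,\cdot)$ maps the ball to
itself and contracts distances by a factor $\half$. Let $z$ be the fixed point.
By \eqref{duh} with $b=1-\ga$, it lies in
$X^{-\half,\half+\ve}\subset C_b(\R,H^{-\half})$, and it solves \eqref{z} on
$[0,T]$. So $u=\ell+h+z$ solves \eqref{nls}, and (i) holds with
\[
w=z-\eta(t)S(t)(1-P)u_0.
\]

\subsubsection{Dependence on the data}
Our estimates show that $\Phi$ is a finite sum of bounded multilinear maps in
the variables $u_0\in H^{-\al}$ and $z\in X$, with values in
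$X^{-\half,\half+\ve}$. If $z'$ is the fixed point for the data $v_0$, then
\[
\|z-z'\|_X\le\tfrac12\|z-z'\|_X+C_r\|u_0-v_0\|_{H^{-\al}}.
\]
Thus $u_0\mapsto z$ is Lipschitz into $X$. Since $z=\Phi(u_0,z)$, it is also
Lipschitz into $X^{-\half,\half+\ve}$, and so is $u_0\mapsto w$. By \eqref{B1},
$u_0\mapsto h$ is Lipschitz into $L^\infty_tH_x^{-\half}$. This proves
\eqref{lip}, and with it (ii).

\subsubsection{Uniqueness}
A second solution in the class of (iii) equals $\ell+h+z'$ on $[0,T']$ for some
$z'\in X$. The difference $e=z-z'$ is continuous from $[0,T']$ to $H^{-\al}$,
vanishes at $t=0$, and satisfies
\[
\cl e=G(e):=\nab^\be[e\,(2\ell+2h+z+z')]\qquad\text{on }(0,T').
\]
The linear map $G:X\to Y$ is bounded by Lemmas~\ref{zv} and \ref{tri}. Let
$t_0\le T'$ be the largest time such that $e=0$ on $[0,t_0]$, and suppose that
$t_0<T'$. For $J=[t_0,t_0+\theta]\subset[0,T']$, let $\|e\|_J$ be the infimum
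of $\|e^*\|_X$ over all $e^*\in X$ that agree with $e$ on $J$. For any such
$e^*$ we have $e(t)=\int_{t_0}^tS(t-t')G(e^*)(t')\,dt'$ on $J$. Hence
\eqref{duh}, translated in time, gives $\|e\|_J\le C\theta^{2\ve}\|e\|_J$ with
$C$ independent of $\theta$. For small $\theta$ this forces $e=0$ on $J$, a
contradiction.

\subsubsection{Smooth solutions}
If $u'\in C([0,T'],H^1)$ is a solution, then $u'-\ell-h$ has data
$z_0\in H^{-\half}$ and forcing $\nab^\be[(u')^2-\ell^2]\in C([0,T'],L^2)$.
Extended by zero, this forcing lies in $Y$. So $u'$ belongs to the class of
(iii) by Proposition~\ref{linear}.

Finally we use a familiar device. Since $\Phi$ is polynomial and
$\|\p_z\Phi\|_{X\to X}\le\half$ at the fixed point, the implicit function
theorem shows that $u_0\mapsto u$ is a $C^\infty$ map into
$C([0,T],H^{-\al})$. It commutes with translations in $x$. If
$u_0\in H^\infty$, then $a\mapsto u_0(\cdot+a)$ is a $C^\infty$ curve in
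$H^{-\al}$, and so $a\mapsto u(\cdot,\cdot+a)$ is a $C^\infty$ curve in
$C([0,T],H^{-\al})$. Its derivatives at $a=0$ are the functions $\p_x^ku$.
Therefore $u\in C([0,T],H^\infty)$. As $H^\infty$ is dense in $H^{-\al}$, the
last assertion of (iii) follows from (ii). \qed

\begin{thebibliography}{99}

\bibitem{BT} I. Bejenaru, T. Tao, \emph{Sharp well-posedness and ill-posedness
results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal.
{\bf 233} (2006), 228--259.

\bibitem{BOP} D. Bekiranov, T. Ogawa, G. Ponce, \emph{Interaction equations for
short and long dispersive waves}, J. Funct. Anal. {\bf 158} (1998), 357--388.

\bibitem{CD} S. Correia, R. Deiga, \emph{Sharp local well-posedness for the
quadratic nonlinear Schr\"odinger system on the line}, arXiv:2612.05715.

\bibitem{COS} S. Correia, F. Oliveira, J. D. Silva, \emph{Sharp local
well-posedness and nonlinear smoothing for dispersive equations through
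frequency-restricted estimates}, arXiv:2302.03575.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi, G. Velo, \emph{On the Cauchy problem for
the Zakharov system}, J. Funct. Anal. {\bf 151} (1997), 384--436.

\bibitem{Gr} A. Gr\"unrock, \emph{Some local wellposedness results for
nonlinear Schr\"odinger equations below $L^2$}, arXiv:math/0011157.

\bibitem{KPV} C. Kenig, G. Ponce, L. Vega, \emph{Quadratic forms for the 1-D
semilinear Schr\"odinger equation}, Trans. Amer. Math. Soc. {\bf 348} (1996),
3323--3353.

\bibitem{Kis} N. Kishimoto, \emph{Low-regularity bilinear estimates for a
quadratic nonlinear Schr\"odinger equation}, J. Differential Equations
{\bf 247} (2009), 1397--1439.

\bibitem{KO} T. Kondo, M. Okamoto, \emph{Norm inflation for quadratic
derivative fractional nonlinear Schr\"odinger equations}, arXiv:2601.20294.

\bibitem{NTT} K. Nakanishi, H. Takaoka, Y. Tsutsumi, \emph{Counterexamples to
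bilinear estimates related with the KdV equation and the nonlinear
Schr\"odinger equation}, Methods Appl. Anal. {\bf 8} (2001), 569--578.

\bibitem{OS} S. Oh, A. Stefanov, \emph{Local well-posedness for quadratic
Schr\"odinger equations in $\R^{1+1}$: a normal form approach},
arXiv:1105.1713.

\bibitem{OT} T. Ozawa, Y. Tsutsumi, \emph{Space-time estimates for null gauge
forms and nonlinear Schr\"odinger equations}, Differential Integral Equations
{\bf 11} (1998), 201--222.

\bibitem{Sha} J. Shatah, \emph{Normal forms and quadratic nonlinear
Klein--Gordon equations}, Comm. Pure Appl. Math. {\bf 38} (1985), 685--696.

\bibitem{Tao} T. Tao, \emph{Multilinear weighted convolution of $L^2$
functions, and applications to nonlinear dispersive equations}, Amer. J. Math.
{\bf 123} (2001), 839--908.

\bibitem{Tsu} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger
equations and nonlinear groups}, Funkcial. Ekvac. {\bf 30} (1987), 115--125.

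\end{thebibliography}

\end{document}
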